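\documentclass[a4paper,11pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}

\title{Truthful and Pareto Optimal Budget Aggregation\\ is Weighted Majority Voting, up to One Voter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ voters who propose divisions of a budget among $m$ projects and judge an outcome by its $\ell_1$ distance from their own proposal. The utilitarian mechanism is truthful and Pareto optimal, but it gives a united majority the whole budget. We show that every truthful and Pareto optimal mechanism behaves in essentially this way, without assuming anonymity, neutrality or continuity.

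For $m\ge 4n$, every such mechanism has fixed positive voter weights with the following property. A coalition that holds more than half of the weight, and has one voter to spare, obtains any division that it proposes. Moreover, on no profile does such a coalition agree on a transfer of money between two funded amounts of the outcome. Conversely, all weights arise. The spare voter is necessary, and $m$ must grow with $n$. For fewer projects, the result holds with threshold $1/2+O(\sqrt{\log n/m})$. For anonymous mechanisms four projects suffice, and truthfulness and Pareto optimality force a $(3+O(1/n))$-approximation of the optimal social cost.
\end{abstract}

\section{Introduction}

In participatory budgeting, the members of a community decide together how public money is spent. We work in the model of Freeman et al.~\cite{FPPV}. Each voter proposes a division of the budget among the projects, a mechanism turns the proposals into one division, and each voter wants this division to be close to her ideal one in $\ell_1$ distance.

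Suppose that $60$ residents want a school budget split as $(100\%,0\%,0\%)$ and $40$ want $(0\%,50\%,50\%)$. The mean of the proposals is $(60\%,20\%,20\%)$, but voters can manipulate the mean by exaggerating. The \emph{utilitarian} mechanism, which minimizes the total distance to the proposals, is truthful and Pareto optimal~\cite{LNP,Goel}. However, it returns $(100\%,0\%,0\%)$.

This has motivated a search for fairer truthful mechanisms. Freeman et al.\ introduced the moving phantom mechanisms. Caragiannis, Christodoulou and Protopapas~\cite{CCP} proposed to rate a mechanism by its worst-case $\ell_1$ distance from the mean, the \emph{$\ell_1$-loss}, and found essentially optimal moving phantom mechanisms for two and three projects. The fairer mechanisms are not Pareto optimal. For example, the Independent Markets mechanism of~\cite{FPPV} maps the proposals $(80\%,20\%,0\%)$ and $(80\%,0\%,20\%)$ to $(60\%,20\%,20\%)$ (see~\cite{BGSS}), although both voters prefer $(80\%,10\%,10\%)$.

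With sufficiently many projects, the utilitarian mechanism is the only Pareto optimal moving phantom mechanism~\cite{FPPV}. But there are other truthful mechanisms~\cite{dB}, and for general mechanisms the known results rule out particular fairness axioms~\cite{BGSS,Bei}. They leave open the question that the Gibbard--Satterthwaite theorem answers for ordinary elections: \emph{how can a truthful and Pareto optimal mechanism distribute power among the voters?}

\subsection{Our Contribution}

A coalition is \emph{decisive} if, whenever its members all propose the same division, that division is the outcome. A coalition \emph{supports the transfer $b\to a$} at a division $x$ if all its members propose more than $x_a$ for project $a$ and less than $x_b$ for project $b$. Their proposals may be otherwise unrelated. \emph{Weights} are positive numbers $w_1,\dots,w_n$ with sum $1$. Our main result is the following.

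\begin{theorem}\label{thm:main}
Let $m\ge4$. Put $\delta=0$ if $m\ge 4n$, and $\delta=\sqrt{\ln(2n)/(2\lfloor m/4\rfloor)}$ otherwise. For every truthful and Pareto optimal mechanism there are weights such that
\begin{enumerate}
\item[(i)] every decisive coalition has weight at least $1/2-\delta$;
\item[(ii)] every coalition that has a proper subset of weight more than $1/2+\delta$ is decisive;
\item[(iii)] on no profile does a decisive coalition support a transfer at the outcome.
\end{enumerate}
\end{theorem}

The two axioms refer only to ordinal preferences, yet they force power to be additive across voters. The weights depend on the mechanism alone. Part~(iii) constrains the outcome on every profile, including those on which no two voters agree.

We complement the theorem with three constructions. Every weighted majority game is realized by a truthful and Pareto optimal mechanism (Theorem~\ref{thm:converse}). The word ``proper'' in~(ii) cannot be dropped, even for anonymous mechanisms (Theorem~\ref{thm:spare}). The conclusion with $\delta=0$ requires $m=\Omega(\sqrt n)$ (Theorem~\ref{thm:few}).

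We also derive consequences for approximation. Every truthful and Pareto optimal mechanism has $\ell_1$-loss at least $1-2\delta-4/n$ on a profile of single-minded voters, where proportional mechanisms have loss $0$. For anonymous mechanisms and every $m\geq4$, any group of more than $(n+1)/2$ voters is decisive, and the social cost is at most $(3n+1)/(n-1)$ times the optimum.

\subsection{Further Related Work}

The closest earlier result is the characterization of Freeman et al.~\cite{FPPV} mentioned above. It determines the mechanism exactly, but only within the moving phantom class. Brandt et al.~\cite{BGSS} proved that truthfulness, Pareto optimality and proportionality are incompatible for $n,m\ge3$. Bei et al.~\cite{Bei} proved an incompatibility with positive share. These impossibility results apply to smaller instances than Theorem~\ref{thm:main}, but they do not describe the mechanisms that remain. Distance from the mean is studied further in~\cite{FS,dB}, and the welfare cost of proportionality in~\cite{Cem}.

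Theorem~\ref{thm:main} belongs to the tradition of Gibbard~\cite{Gib}, Satterthwaite~\cite{Sat}, Moulin~\cite{Mou} and Zhou~\cite{Zhou}. It resembles Roberts' theorem~\cite{Rob} in producing weights, although there are no payments here. In other models, weighted voting has been derived from ex ante efficiency with two alternatives~\cite{AK}, and from efficiency and strategyproofness with finitely many alternatives~\cite{Small}.

We borrow three ideas. The first is that a failure of weightedness is witnessed by a short list of coalitions; see Taylor and Zwicker~\cite{TZ92} and, for roughly weighted games, Gvozdeva and Slinko~\cite{GS}. We turn such a list into a profile with one issue per coalition, in the style of the Ostrogorski paradox (see~\cite{LL}). The second is Gale's proof of the rainbow KKM lemma~\cite{Gale}. The third is the magic square construction of Taylor and Zwicker~\cite{TZ95}, which we adapt in Theorem~\ref{thm:few}.

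\subsection{Roadmap}

Section~\ref{sec:prelim} gives the definitions and some basic facts. Section~\ref{sec:mech} presents the three constructions. Section~\ref{sec:char}, which does not depend on Section~\ref{sec:mech}, proves Theorem~\ref{thm:main} and its consequences. Section~\ref{sec:disc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $N=[n]$ be the voters and $[m]$ the projects, with $n,m\ge2$. A \emph{division} is a point of $\D=\{x\in\mathbb R_{\ge0}^m:\sum_jx_j=1\}$. Open sets are relative to $\D$, and $e_j$ is the $j$th unit vector. For divisions $x,y$ we write
\[
d(x,y)=\sum_j|x_j-y_j|=2-2\sum_j\min\{x_j,y_j\},
\]
and we call $\sum_j\min\{x_j,y_j\}$ their \emph{overlap}. Note that $|x_j-y_j|\le d(x,y)/2$. We write $[x,y]$ for the set of divisions $z$ such that each $z_j$ lies between $x_j$ and $y_j$. Equivalently, $d(x,z)+d(z,y)=d(x,y)$.

A \emph{profile} is a tuple $\V=(v_1,\dots,v_n)\in\D^n$, and a \emph{mechanism} is a map $f:\D^n\to\D$. It is \emph{anonymous} if permuting the voters does not change the outcome. The \emph{$\ell_1$-loss} on $\V$ is $d(f(\V),\frac1n\sum_iv_i)$. A voter is \emph{single-minded} if she proposes some $e_j$.

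\begin{definition}
A mechanism $f$ is \emph{truthful} if $d(v_i,f(\V))\le d(v_i,f(u,\V_{-i}))$ for all $\V$, $i$ and $u\in\D$. It is \emph{Pareto optimal} if there are no $\V$ and $y\in\D$ with $d(v_i,y)\le d(v_i,f(\V))$ for all $i$, strictly for some $i$.
\end{definition}

For $A\subseteq N$ we write $\bar A=N\setminus A$ and $w(A)=\sum_{i\in A}w_i$. We use $A+i$ and $A-i$ for adding and removing a voter. The symbol $x^A$ means that all members of $A$ report $x$, and $\V_A$ is the restriction of $\V$ to $A$.

\begin{definition}
A coalition $A$ is \emph{decisive} if $f(x^A,\V_{\bar A})=x$ for all $x$ and $\V_{\bar A}$. Voter $i$ \emph{supports} the transfer $b\to a$ at $x$ if $v_{i,a}>x_a$ and $v_{i,b}<x_b$. A coalition supports a transfer if all its members do.
\end{definition}

The following facts are standard. Part~(a) is the argument behind the general lower bound in~\cite{CCP}.

\begin{lemma}\label{lem:basic}
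Let $f$ be truthful and Pareto optimal, and let $x=f(\V)$.
\begin{enumerate}
\item[(a)] If any set of voters replace their reports by $x$, the outcome remains $x$.
\item[(b)] If all members of a coalition report $u$, no joint change of their reports gives an outcome closer to $u$.
\item[(c)] If some voter supports $b\to a$ at $x$, then some voter $i$ has $v_{i,a}\le x_a$ and $v_{i,b}\ge x_b$.
\item[(d)] $\min_iv_{i,j}\le x_j\le\max_iv_{i,j}$ for every project $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), start from the changed reports and switch the members back to $u$ one at a time. By truthfulness, the distance from $u$ never increases. Part~(a) follows from~(b) with $u=x$.

If (c) fails, move a small amount from $b$ to $a$. Every voter gains on one of the two projects and loses at most as much on the other. The supporter gains on both, which contradicts Pareto optimality.

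For (d), suppose that $x_b>\max_iv_{i,b}$. Choose $a$ with $x_a<v_{1,a}$. Then $b\to a$ violates~(c). The other inequality is symmetric.
\end{proof}

In particular, $N$ is decisive and never supports a transfer at the outcome.

\section{Truthful and Pareto Optimal Mechanisms}\label{sec:mech}

Our constructions are variants of the greedy description of the utilitarian mechanism~\cite{Goel}. Given a profile, the \emph{layer} $(j,S)$ is the interval of all $t\in[0,1)$ with $\{i:v_{i,j}>t\}=S$. A \emph{priority mechanism} orders the nonempty layers and funds them one after another, each from the bottom, until the budget is used up. We impose two conditions on the order.
\begin{enumerate}
\item[(P1)] Within a project, layers with larger sets $S$ come first.
\item[(P2)] For $a\ne b$, whether $(a,S)$ precedes $(b,T)$ depends only on $a,b,S,T$. If it does, it still does when $S$ grows or $T$ shrinks.
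\end{enumerate}
By (P1), the funded part of project $j$ is an interval $[0,x_j)$. The outcome is $x$.

\begin{lemma}\label{lem:priority}
Every priority mechanism is truthful. Its outcome on a profile is Pareto optimal if there are positive numbers $w_i$ and a number $\theta$ such that $w(S)\ge\theta$ for all layers that receive money, and $w(S)\le\theta$ for all layers that are not fully funded.
\end{lemma}

\begin{proof}
Suppose that voter $i$ increases her overlap by a misreport that changes the outcome from $x$ to $y$. Some of the added money lies below her proposal. Some of the removed money lies above it, since otherwise she would lose at least as much as she gains. So there are projects $a\neq b$ and numbers $s,t$ with
\[
x_a<s<\min\{y_a,v_{i,a}\},\qquad \max\{y_b,v_{i,b}\}<t<x_b .
\]
In the true profile, the layer $(b,T)$ containing $t$ precedes the layer $(a,S)$ containing $s$. Also $i\in S$ and $i\notin T$. The misreport can only enlarge $T$ and shrink $S$, so by (P2) the order stays the same. But now $s$ is funded and $t$ is not, a contradiction.

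For the second claim, the weighted sum of overlaps is $\sum_j\int_0^{x_j}w(\{i:v_{i,j}>t\})\,dt$. The stated condition implies that the outcome maximizes this sum.
\end{proof}

A simple way to satisfy (P1) and (P2) is to give each coalition a \emph{key} that strictly increases under inclusion. We order the layers by decreasing key and break ties by the project index. Then $A$ is decisive whenever its key exceeds that of $\bar A$. Indeed, if $A$ reports $x$, the layers below $x$ have $S\supseteq A$ and the layers above $x$ have $S\subseteq\bar A$.

\subsection{Every Weighted Majority Game Arises}

\begin{theorem}\label{thm:converse}
Let $w$ be weights. Let $\mathcal W$ contain exactly one coalition of each pair $A,\bar A$, and only coalitions of weight at least $1/2$. For every $m$ there is a truthful and Pareto optimal mechanism whose decisive coalitions are exactly those of $\mathcal W$.
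\end{theorem}

\begin{proof}
Compare coalitions first by weight and then by membership in $\mathcal W$. Lemma~\ref{lem:priority} gives truthfulness and Pareto optimality. The members of $\mathcal W$ are decisive, so their complements are not.
\end{proof}

Together with Theorem~\ref{thm:main}(i), this settles exactly which families with one member from each complementary pair can be the decisive coalitions when $m\ge4n$.

\subsection{The Spare Voter is Necessary}

\begin{theorem}\label{thm:spare}
For every $n=2k+1\ge3$ and $m\geq 2$, there is an anonymous, truthful and Pareto optimal mechanism in which no coalition of $k+1$ voters is decisive.
\end{theorem}

Under any weights, the heaviest $k+1$ voters have weight more than $1/2$. Hence ``proper'' cannot be deleted from Theorem~\ref{thm:main}(ii).

\begin{proof}
Order the layers by decreasing $|S|$. Break ties by an order of the projects that depends only on $|S|$, with project $1$ last at size $k+1$ and project $2$ first at size $k$. We make one exception. If $|T|=k$ and the layers $(1,\bar T)$ and $(2,T)$ are both nonempty, then they are adjacent, and we swap them. The mechanism is anonymous and satisfies (P1).

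To check (P2), let $(a,S)$ precede $(b,T)$. Let $S'\supseteq S$ and $T'\subseteq T$, with at least one inclusion strict.
\begin{itemize}
\item If $|S|\ge|T|$, then $|S'|>|T'|$. The order can reverse only if $a=1$, $b=2$, $|S'|=k+1$ and $|T'|=k$. But then $|S|=|T|\in\{k,k+1\}$, and at both sizes project $2$ precedes project $1$, a contradiction.
\item Otherwise $a=2$, $b=1$, $|S|=k$ and $|T|=k+1$. Then $|S'|>|T'|$ or $|S'|=|T'|\in\{k,k+1\}$. In both cases $(2,S')$ precedes $(1,T')$.
\end{itemize}

If the swap does not affect the outcome, equal weights certify Pareto optimality. Otherwise the budget runs out within the two swapped layers. Put $w_i=k+1$ on $T$, $w_i=k$ on $\bar T$, and $\theta=k(k+1)$. Sets of size at least $k+1$ have weight at least $\theta$, sets of size at most $k$ have weight at most $\theta$, and $w(T)=w(\bar T)=\theta$. So Lemma~\ref{lem:priority} applies.

Finally, if $k+1$ voters report $e_1$ and the others report $e_2$, the outcome is $e_2$.
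\end{proof}

\subsection{Many Projects are Necessary}

\begin{theorem}\label{thm:few}
Let $k\ge3$, $n=k^2+4$ and $m\le2k-1$. There is a truthful and Pareto optimal mechanism for which no weights satisfy part~(i) of Theorem~\ref{thm:main} with $\delta=0$, and none satisfy part~(ii) with $\delta=0$.
\end{theorem}

\begin{proof}
The voters are the cells of a $k\times k$ grid, a voter $0$, and a set $Z$ of three more voters. Choose a generic positive doubly stochastic matrix $\omega$ on the grid. The only sets of cells with total $1$ are then the rows and the columns. Indeed, a set whose total is constant over all such matrices has an indicator of the form $\alpha_u+\beta_v$, so it is a union of rows or a union of columns. Put $\omega_0=k-2$, and $\omega=0$ on $Z$.

Call $2k$ coalitions \emph{good}: voter $0$ together with a row, and the grid without a column. Call their complements in $N\setminus Z$ \emph{bad}. The good and bad sets are exactly the subsets of $N\setminus Z$ with $\omega$-value $k-1$, which is half of the total. Compare coalitions $S$ first by $\omega(S)$, then by placing good $S\setminus Z$ above bad $S\setminus Z$, and then by $|S\cap Z|$. The resulting mechanism is truthful. Every good coalition is decisive, so its complement is not.

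Each voter outside $Z$ lies in exactly $k$ good coalitions. Under any weights, the good coalitions therefore have average weight $(1-w(Z))/2<1/2$, and (i) fails. Their complements in $N$, with the lightest member of $Z$ removed, have average weight at least $(1-w(Z))/2+2w(Z)/3>1/2$. So (ii) fails too.

For Pareto optimality, fix a profile and let $\theta$ be the $\omega$-value of the last layer that receives money. If $\theta\ne k-1$, apply Lemma~\ref{lem:priority} with the numbers $\omega+\eta\mathbf 1_Z$ for small $\eta>0$.

Now let $\theta=k-1$. The layers of a project are nested, so each project contributes at most one good or bad set. Hence at most $2k-1$ good sets $G$ occur, either directly or through their complements. Let $\chi_G\in\{\pm1\}^{N\setminus Z}$ be $+1$ exactly on $G$. Consider a linear relation among these $2k$ vectors, with coefficients $\alpha_u$ for the rows and $\beta_v$ for the columns. Coordinate $0$ gives $\sum\alpha_u=\sum\beta_v$, and cell $(u,v)$ then gives $\alpha_u=\beta_v$. So any $2k-1$ of the vectors are independent.

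Choose $h$, zero on $Z$, with $h\cdot\chi_G=1$ for all $G$ that occur. Since $\omega\cdot\chi_G=0$, we may subtract a multiple of $\omega$ to get $h(N)=0$. Then $h$ is $1/2$ on the good sets that occur and $-1/2$ on the bad ones. For small $\eta>0$, the positive numbers $\omega+\eta h+\eta^2\mathbf 1_Z$ satisfy the condition of Lemma~\ref{lem:priority}.
\end{proof}

\section{The Characterization}\label{sec:char}

Throughout this section, $f$ is truthful and Pareto optimal.

\paragraph{Overview}
Proofs of the Gibbard--Satterthwaite type usually move a voter's report towards the outcome and conclude that the outcome stays the same. That step is not available here. With $\ell_1$ preferences, a voter can be indifferent between two outcomes on an open set of ideal points, and the mechanism may use her report to choose between them.

We therefore begin with two-party profiles, where the voters' interests are exactly opposed (Section~\ref{ss:two}). Three-party profiles show that a coalition with any power at all becomes \emph{strong} when one voter joins it (Section~\ref{ss:three}). Section~\ref{ss:arb} shows that a coalition retains its power when its members agree on only one transfer. In Section~\ref{ss:many} we find a division at which several strong coalitions have power over disjoint pairs of projects. Pareto optimality near this division produces the weights.

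\subsection{Two Parties}\label{ss:two}

For $\emptyset\ne A\ne N$, let $O_A(x)=\{f(\V_A,x^{\bar A}):\V_A\in\D^A\}$ be the set of outcomes that $A$ can obtain when everyone else reports $x$. By Lemma~\ref{lem:basic}(b,d),
\begin{equation}\label{eq:near}
f(u^A,x^{\bar A})\text{ lies in $[x,u]$ and is a nearest point of $O_A(x)$ to $u$.}
\end{equation}
It follows that $O_A(x)$ is closed, and that $A$ obtains any $z\in O_A(x)$ by reporting $z$.

\begin{definition}
$A$ \emph{can enforce} $b\to a$ at $x$ if $x+\eps(e_a-e_b)\in O_A(x)$ for some $\eps>0$.
\end{definition}

\begin{lemma}\label{lem:open}
If $x+\eps(e_a-e_b)\in O_A(x)$, then $x+t(e_a-e_b)\in O_A(x)$ for all $t\in[0,\eps]$. The set of divisions at which $A$ can enforce $b\to a$ is open.
\end{lemma}

\begin{proof}
Let $\rho=e_a-e_b$. The set of $t\in[0,\eps]$ with $x+t\rho\in O_A(x)$ is closed and contains $0$ and $\eps$. Suppose that it has a gap $(t_1,t_2)$. Let $A$ report $x+t\rho$, where $t$ lies in the gap and is closer to $t_2$ than to $t_1$. By~\eqref{eq:near}, the outcome is $x+t'\rho$ with $t'\le t$, hence with $t'\le t_1$. But $x+t_2\rho$ is nearer to the report, a contradiction.

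Write $g=f(u^A,x^{\bar A})$ and $h(u,x)=d(x,g)$. By~\eqref{eq:near}, $h(u,x)$ is the distance from $x$ to $O_{\bar A}(u)$, so it is $1$-Lipschitz in $x$. It also equals $d(u,x)$ minus the distance from $u$ to $O_A(x)$, so it is $2$-Lipschitz in $u$. Thus $h$ is continuous, even if $f$ is not. By the first claim, $h(x+\eps\rho/2,x)>0$. So for all $x'$ near $x$, the point $x'+\eps\rho/2$ is a division and $h(x'+\eps\rho/2,x')>0$. By~\eqref{eq:near}, $A$ can enforce $b\to a$ at $x'$.
\end{proof}

The next lemma extracts a single transfer from an arbitrary change of the outcome.

\begin{lemma}\label{lem:exchange}
If $z\in O_A(x)$ and $z_b<x_b$, then there is a project $a$ with $z_a>x_a$ such that $A$ can enforce $b\to a$ at $x$.
\end{lemma}

\begin{proof}
Let $P=\{j:z_j>x_j\}$ and $\beta=\min\{x_b-z_b,\,x_b/2\}>0$. The set
\[
Y=\{y\in O_A(x):\ y_b\le x_b-\beta,\ \ y_j\le x_j\text{ for all }j\notin P\}
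\]
is compact and contains $z$. Choose $y\in Y$ that minimizes $s(y)=\sum_{j\ne b}\max\{x_j-y_j,0\}$.

Suppose that $y_l<x_l$ for some $l\ne b$. If $y_b>0$, let $c=b$. Otherwise let $c$ be any project with $y_c>x_c$. For small $\eta>0$, put $u=y+\eta(e_l-e_c)$ and $y'=f(u^A,x^{\bar A})$. Since $y'\in[x,u]$, we have $y'_j\le x_j$ for $j\notin P$, and $s(y')\le s(u)=s(y)-\eta$. Since $d(u,y')\le d(u,y)=2\eta$, we have $y'_b\le u_b+\eta$. This bound equals $y_b$ if $c=b$, and it equals $\eta\le x_b/2$ otherwise. So $y'\in Y$, which contradicts the choice of $y$.

Hence $b$ is the only project with $y_b<x_b$. Choose $a$ with $y_a>x_a$, so that $a\in P$. Put $u=x+(x_b-y_b)(e_a-e_b)$. Then
\[
d(u,y)=2(u_a-y_a)<2(u_a-x_a)=d(u,x).
\]
By~\eqref{eq:near}, $f(u^A,x^{\bar A})$ is a point of the segment $[x,u]$ other than $x$.
\end{proof}

\subsection{Three Parties}\label{ss:three}

\begin{lemma}\label{lem:three}
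Let $B$ and $R$ be disjoint nonempty coalitions with $B\cup R\ne N$, and let $a,b,a',b'$ be distinct projects. There is no division at which $B$ can enforce $b\to a$ and $R$ can enforce $b'\to a'$.
\end{lemma}

\begin{proof}
Otherwise both hold on a nonempty open set $\Omega$, by Lemma~\ref{lem:open}. Choose $x\in\Omega$ with positive coordinates and a small $\eps>0$. Let $B$ report $x+\eps(e_a-e_b)$, let $R$ report $x+\eps(e_{a'}-e_{b'})$, and let the remaining voters report $x$. By Lemma~\ref{lem:basic}(d), the outcome $z$ lies in $\Omega$, and it can differ from $x$ only by raising $a,a'$ and lowering $b,b'$.

We cannot have both $z_a>x_a$ and $z_{b'}<x_{b'}$. In that case every voter outside $B$ would want less on $a$, every voter outside $R$ would want more on $b'$, and the remaining voters would support $a\to b'$. This violates Lemma~\ref{lem:basic}(c). Similarly, we cannot have both $z_{a'}>x_{a'}$ and $z_b<x_b$.

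The coordinates of $z-x$ sum to zero. So $z$ agrees with $x$ on both $a,b$ or on both $a',b'$. By symmetry, assume the latter. Then $R$ supports $b'\to a'$ at $z$. Let all other voters report $z$, which keeps the outcome at $z$. Now $R$ can enforce a small transfer $b'\to a'$, contradicting Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{definition}
A coalition $\emptyset\neq A\neq N$ is \emph{strong} if there is a set $E$ of at most two projects with the following property. For every division $y$ that is zero on $E$, and every $a\notin E$ with $y_a=0$, there is a project $b$ such that $A$ can enforce $b\to a$ at $y$.
\end{definition}

Every decisive coalition other than $N$ is strong, with $E=\emptyset$.

\begin{lemma}\label{lem:strong}
Suppose that $\bar R$ is not decisive, $i\notin R$ and $R+i\ne N$. Then $R+i$ is strong.
\end{lemma}

\begin{proof}
Since $N$ is decisive, $R$ is nonempty. Since $\bar R$ is not decisive, some set $O_R(x)$ contains a point other than $x$. By Lemma~\ref{lem:exchange}, $R$ can enforce some transfer at $x$. By Lemma~\ref{lem:open}, we may assume that all coordinates of $x$ are positive. Let $E$ consist of the two projects of this transfer, and let $A=R+i$. By Lemma~\ref{lem:three}, $\bar A$ cannot enforce at $x$ any transfer between two projects outside $E$.

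Take $y$ and $a$ as in the definition, and let $z=f(x^A,y^{\bar A})$. Then $z\in[x,y]$ and $z\in O_{\bar A}(x)$. Suppose that $z_a<x_a$. By Lemma~\ref{lem:exchange}, $\bar A$ can enforce at $x$ a transfer $a\to c$ with $z_c>x_c$. Then $y_c>0$, so $c\notin E$, a contradiction. Hence $z_a\ge x_a>0$.

Since $z\in O_A(y)$, property~\eqref{eq:near} shows that $z'=f(e_a^A,y^{\bar A})$ has $z'_a\ge z_a>0$. As $z'\in[y,e_a]$, project $a$ is the only one on which $z'$ exceeds $y$. Apply Lemma~\ref{lem:exchange} to any $b$ with $z'_b<y_b$.
\end{proof}

\subsection{Arbitrary Profiles}\label{ss:arb}

We now let the members of a coalition report different divisions. The first lemma shows how a joint improvement leads to a manipulation by a single voter.

\begin{lemma}\label{lem:defect}
Let $\emptyset\ne A\ne N$ and $R=\bar A$, and fix $\V_A$. Let $x\ne y$ be divisions such that $f(y^A,x^R)=y$ and, for every $i\in A$,
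\[
y\in[x,v_i]\qquad\text{and}\qquad f(\V_{A-i},y^{R+i})=y .
\]
Then $f(\V_A,x^R)\ne x$.
\end{lemma}

\begin{proof}
We show by downward induction that $f(y^J,\V_{A\setminus J},x^R)=y$ for every nonempty $J\subseteq A$. The case $J=A$ is a hypothesis. Let $J\ne A$, and call the outcome $z$.

Each $k\in A\setminus J$ can obtain $y$ by reporting $y$, by induction. Thus $d(v_k,z)\le d(v_k,y)$. The coalition $R$ can also obtain $y$ by reporting $y$: apply the hypothesis to some $i\in J$, and then use Lemma~\ref{lem:basic}(a). Thus $d(x,z)\le d(x,y)$. Adding these inequalities gives
\[
d(v_k,x)\le d(v_k,z)+d(z,x)\le d(v_k,y)+d(y,x)=d(v_k,x).
\]
So all voters outside $J$ are indifferent between $y$ and $z$. The voters in $J$ report $y$, so Pareto optimality forces $z=y$.

Taking $J=\{i\}$ shows that voter $i$ can obtain $y$ from the profile $(\V_A,x^R)$. She strictly prefers $y$ to $x$, so the outcome there is not $x$.
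\end{proof}

The second lemma limits how the outcome can react when the opponents of a transfer concede a small part of it.

\begin{lemma}\label{lem:concede}
Let $\emptyset\ne C\ne N$ support $b\to a$ at $x$, and let $f(\V_C,x^{\bar C})=x$. For all sufficiently small $\eps>0$, the points $p=x+\eps(e_a-e_b)$ and $z=f(\V_C,p^{\bar C})$ satisfy $p\in[x,v_k]$ and $z\in[p,v_k]$ for every $k\in C$.
\end{lemma}

\begin{proof}
The claim about $p$ is clear. The coalition $\bar C$ can obtain $x$, so $d(p,z)\le2\eps$. For small $\eps$, therefore, $C$ still supports $b\to a$ at $z$.

Suppose that $z_c>\max\{p_c,v_{k,c}\}$ for some project $c$ and some $k\in C$. Then $c\ne a$. All of $C$ want more on $a$, all of $\bar C$ want less on $c$, and $k$ supports $c\to a$. This violates Lemma~\ref{lem:basic}(c). In the same way, if $z_c<\min\{p_c,v_{k,c}\}$, then $c\neq b$ and the transfer $b\to c$ violates Lemma~\ref{lem:basic}(c).
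\end{proof}

\begin{lemma}\label{lem:decisive}
A decisive coalition never supports a transfer at the outcome.
\end{lemma}

\begin{proof}
We already know this for $N$. Suppose that a decisive $A\ne N$ supports a transfer at $x=f(\V)$, and let $R=\bar A$. By Lemma~\ref{lem:basic}(a), $f(\V_A,x^R)=x$. Apply Lemma~\ref{lem:concede} with $C=A$, and put $y=f(\V_A,p^R)$. Then $y\ne x$ and $y\in[x,v_i]$ for all $i\in A$. Lemma~\ref{lem:basic}(a) gives $f(\V_{A-i},y^{R+i})=y$, and decisiveness gives $f(y^A,x^R)=y$. This contradicts Lemma~\ref{lem:defect}.
\end{proof}

We also need a version for coalitions that are not decisive. Call a nonempty open set $\Omega$ \emph{regular} if each coalition $\emptyset\ne A\ne N$ can enforce each transfer either everywhere or nowhere in $\Omega$. Every nonempty open set contains a regular one. To find it, go through the finitely many open sets of Lemma~\ref{lem:open}, and intersect with each one whenever the intersection is nonempty.

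\begin{lemma}\label{lem:regular}
Let $x=f(\V)$ lie in a regular set $\Omega$. No coalition $\emptyset\ne A\ne N$ supports at $x$ a transfer that it can enforce at $x$.
\end{lemma}

\begin{proof}
Take a smallest counterexample $A$, with transfer $b\to a$, and let $R=\bar A$. Put $y=x+\eps(e_a-e_b)$ for small $\eps>0$. Then $y\in\Omega$, and $y\in[x,v_i]$ for all $i\in A$. By Lemma~\ref{lem:open}, $f(y^A,x^R)=y$. Since $f(\V_A,x^R)=x$, Lemma~\ref{lem:defect} gives a contradiction once we show that $z=f(\V_{A-i},y^{R+i})$ equals $y$ for every $i\in A$.

This is clear if $A=\{i\}$. Otherwise let $C=A-i$. We have $f(\V_C,x^{\bar C})=x$, so Lemma~\ref{lem:concede} gives $z\in[y,v_k]$ for all $k\in C$. Suppose that $z\ne y$. Since $z\in O_C(y)$, Lemma~\ref{lem:exchange} gives a transfer $b'\to a'$ that $C$ can enforce at $y$, with $z_{a'}>y_{a'}$ and $z_{b'}<y_{b'}$. By regularity, $C$ can also enforce it at $x$.

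For each $k\in C$, we have $z\in[y,v_k]$ and $y\in[x,v_k]$. Hence
\[
v_{k,a'}>y_{a'}\ge x_{a'}\qquad\text{and}\qquad v_{k,b'}<y_{b'}\le x_{b'} .
\]
So $C$ supports $b'\to a'$ at $x$, and it is a smaller counterexample.
\end{proof}

\subsection{Many Projects}\label{ss:many}

\begin{lemma}\label{lem:kkm}
Let $1\le r\le m/4$, and let $A_1,\dots,A_r$ be strong coalitions, not necessarily distinct. There are distinct projects $a_1,b_1,\dots,a_r,b_r$ and a regular set on which $A_k$ can enforce $b_k\to a_k$ for every $k$.
\end{lemma}

\begin{proof}
The exceptional sets $E$ of the coalitions contain at most $2r$ projects in total. Among the other projects, choose distinct $a_1,\dots,a_r$ and a set $T$ of $r$ further projects. Let $F$ be the simplex of divisions that are zero outside $T$.

For $b\in T$, let $U^k_b$ be the set of $y\in F$ at which $A_k$ can enforce $b\to a_k$. This set is open in $F$, and all its points have $y_b>0$. Since $A_k$ is strong, the sets $U^k_b$ with $b\in T$ cover $F$.

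We now follow Gale~\cite{Gale}. For each $k$, take a continuous partition of unity $(\phi^k_b)_{b\in T}$ subordinate to this cover, and view it as a map $\phi^k:F\to F$. It maps every face of $F$ into itself, and so does $\frac1r\sum_k\phi^k$. A continuous map with this property is onto, by a standard consequence of Brouwer's theorem.

Choose $y$ that is mapped to the barycenter of $F$. The matrix $(\phi^k_b(y))_{k,b}$ is then doubly stochastic. By Birkhoff's theorem, $T$ has an enumeration $b_1,\dots,b_r$ with $\phi^k_{b_k}(y)>0$ for all $k$. Thus each $A_k$ can enforce $b_k\to a_k$ at $y$. By Lemma~\ref{lem:open}, this holds on a neighborhood of $y$ in $\D$, and that neighborhood contains a regular set.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $1\le r\le m/4$. For any strong coalitions $A_1,\dots,A_r$, there are weights with $w(A_k)\ge1/2$ for all $k$.
\end{lemma}

\begin{proof}
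Take the projects and the regular set $\Omega$ from Lemma~\ref{lem:kkm}. Choose $x\in\Omega$ with positive coordinates and a small $\eps>0$. Consider the profile
\[
v_i=x+\eps\sum_{k:\,i\in A_k}(e_{a_k}-e_{b_k}).
\]
By Lemma~\ref{lem:basic}(d), the outcome $z$ agrees with $x$ outside the $2r$ chosen projects, and
\[
z_{a_k}=x_{a_k}+p_k,\qquad z_{b_k}=x_{b_k}-\eps+q_k,
\]
where $(p,q)$ lies in the polytope $Q=\{(p,q)\in[0,\eps]^{2r}:\sum_k(p_k+q_k)=r\eps\}$. For small $\eps$, every point of $Q$ describes a division in $\Omega$.

If $p_k<\eps$ and $q_k>0$, then $A_k$ supports $b_k\to a_k$ at $z$. Lemma~\ref{lem:regular} excludes this, so
\begin{equation}\label{eq:a}
p_k=\eps\ \text{ or }\ q_k=0\qquad\text{for every }k.
\end{equation}

On $Q$, the overlap of voter $i$ is a constant plus $\sum_{k:i\in A_k}p_k+\sum_{k:i\notin A_k}q_k$. A Pareto optimal point of finitely many linear functions on a polytope maximizes a combination of them with strictly positive coefficients~\cite{Ise}. So there are weights $w$ for which $(p,q)$ maximizes
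\[
\sum_k\bigl(w(A_k)\,p_k+w(\bar A_k)\,q_k\bigr)
\]
over $Q$.

Suppose that $w(A_k)<1/2<w(\bar A_k)$ for some $k$. Optimality gives $p_k=0$ or $q_k=\eps$. Together with~\eqref{eq:a}, this leaves two cases.
\begin{itemize}
\item $p_k=q_k=\eps$. Then some $l$ has $p_l+q_l<\eps$, so both variables are below $\eps$. One of them has coefficient at least $1/2$. Moving mass from $p_k$ to that variable increases the objective.
\item $p_k=q_k=0$. Then some $l$ has $p_l+q_l>\eps$, so both variables are positive. One of them has coefficient at most $1/2$. Moving mass from that variable to $q_k$ increases the objective.
\end{itemize}
Both cases contradict optimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(iii) is Lemma~\ref{lem:decisive}. We first find weights under which every strong coalition has weight at least $1/2-\delta$. We may assume that a strong coalition exists.

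Let $m\ge4n$. For each strong $A$, the weights with $w(A)\ge1/2$ form a convex subset of an affine space of dimension $n-1$. By Lemma~\ref{lem:weights}, any $n$ of these finitely many sets intersect. By Helly's theorem, they all intersect.

Now let $m<4n$ and $r=\lfloor m/4\rfloor$. Let $\gamma$ be the maximum, over nonnegative vectors $w$ with sum $1$, of the least weight of a strong coalition. Suppose that $\gamma\le1/2-\delta$. By the minimax theorem, there is a distribution over strong coalitions that includes each voter with probability at most $\gamma$. Draw $r$ coalitions from it independently. By Hoeffding's inequality, a given voter belongs to at least $r/2$ of them with probability at most $e^{-2r\delta^2}=1/(2n)$.

So in some draw, every voter belongs to fewer than $r/2$ of the coalitions. Their average weight is then below $1/2$ under all weights, which contradicts Lemma~\ref{lem:weights}. Hence $\gamma>1/2-\delta$, and a small perturbation makes the maximizing vector positive.

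Part~(i) follows because decisive coalitions other than $N$ are strong. For~(ii), let $i\in D$ and $w(D-i)>1/2+\delta$. If $D$ is not decisive, then $\bar D+i$ is strong by Lemma~\ref{lem:strong}. But this coalition is the complement of $D-i$, so its weight is below $1/2-\delta$, a contradiction.
\end{proof}

\subsection{Consequences for Approximation}

\begin{corollary}
For $m\ge4$, every truthful and Pareto optimal mechanism has $\ell_1$-loss at least $1-2\delta-4/n$ on some profile of single-minded voters.
\end{corollary}

\begin{proof}
Let $k=\lfloor(1/2+\delta)n\rfloor+2$. The bound is trivial if $k\ge n$. Otherwise the heaviest $k-1$ voters have weight more than $1/2+\delta$, so the heaviest $k$ are decisive. If they report $e_1$ and the others report $e_2$, the loss is $2(n-k)/n\geq 1-2\delta-4/n$.
\end{proof}

For anonymous mechanisms, the dependence on the number of projects disappears.

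\begin{theorem}\label{thm:anon}
Let $m\ge4$, and let $f$ be anonymous, truthful and Pareto optimal. Every coalition of more than $(n+1)/2$ voters is decisive. By Theorem~\ref{thm:spare}, this threshold cannot be lowered for odd $n$.
\end{theorem}

\begin{proof}
Suppose that $|R|<(n-1)/2$ and $\bar R$ is not decisive. By Lemmas~\ref{lem:open} and~\ref{lem:exchange}, $R$ can enforce some transfer on a nonempty open set $\Omega$. By anonymity, so can every coalition of size $|R|$.

Choose $i\notin R$, and a coalition $R'$ of size $|R|$ that is disjoint from $A=R+i$. Then $A\cup R'\ne N$. Choose distinct projects $a,b$ outside the transfer, and divisions $x$ and $u=x+\eps(e_a-e_b)$ in $\Omega$ with $\eps>0$.

The outcome $f(u^A,x^{\bar A})$ lies on the segment $[x,u]$ and differs from at least one endpoint. So $A$ can enforce $b\to a$ at $x$, or $\bar A$ can enforce $a\to b$ at $u$. The first case contradicts Lemma~\ref{lem:three} for $A$ and $R'$. The second contradicts it for $\bar A$ and $R$.
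\end{proof}

Finally, write $\mathrm{SC}_w(x)=\sum_iw_i\,d(v_i,x)$ for the weighted social cost.

\begin{corollary}
Let $m\ge4$, and let $f$ be truthful and Pareto optimal. Let $w$ be its weights from Theorem~\ref{thm:main}, and suppose that $\pi=1/2+\delta+\max_iw_i<1$. Then on every profile,
\[
\mathrm{SC}_w(f(\V))\le\frac{1+\pi}{1-\pi}\,\min_{y\in\D}\mathrm{SC}_w(y).
\]
If $f$ is anonymous, the same holds for equal weights with the factor $(3n+1)/(n-1)$, whatever the value of $\delta$.
\end{corollary}

\begin{proof}
Let $x=f(\V)$. By parts~(ii) and~(iii) of Theorem~\ref{thm:main}, the supporters of any transfer at $x$ have weight at most $\pi$. In the anonymous case, Theorem~\ref{thm:anon} and Lemma~\ref{lem:decisive} give the same statement for equal weights and $\pi=(n+1)/(2n)$.

Write $y-x=\sum t_{ba}(e_a-e_b)$ with $t_{ba}\ge0$, using only pairs with $y_a>x_a$ and $y_b<x_b$. Let $\tau=\sum t_{ba}$. Let $\tau_i$ be the part of this sum that comes from transfers which voter $i$ supports at $x$. Then $\sum_iw_i\tau_i\le\pi\tau$.

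A transfer that $i$ does not support has $v_{i,a}\le x_a$ or $v_{i,b}\ge x_b$. It therefore moves one coordinate away from $v_i$ by its full amount. This gives
\[
d(v_i,x)\le d(v_i,y)+2\tau_i\qquad\text{and}\qquad d(v_i,y)\ge\tau-\tau_i .
\]
Taking weighted sums yields $\mathrm{SC}_w(x)\le\mathrm{SC}_w(y)+2\pi\tau$ and $\mathrm{SC}_w(y)\ge(1-\pi)\tau$. The claim follows.
\end{proof}

\section{Discussion}\label{sec:disc}

Majority control of the budget is a consequence of truthfulness and Pareto optimality, not a peculiarity of the utilitarian objective or of moving phantoms. With enough projects, a designer who insists on both axioms can choose the voters' weights, but cannot move the threshold away from one half by more than one voter. Mechanisms that protect minorities, such as those of~\cite{FPPV,CCP,FS}, must sometimes return an outcome that could be improved at no voter's expense.

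Theorem~\ref{thm:main} describes the distribution of power and constrains every outcome. It does not list all truthful and Pareto optimal mechanisms. In particular, it leaves open what happens to a transfer that has more supporters than opponents but no absolute majority. Theorem~\ref{thm:spare} shows that such a transfer can be rejected. We also do not determine the best $\ell_1$-loss when Pareto optimality is dropped.

Three more specific questions remain. The number of projects needed for $\delta=0$ lies between $\Omega(\sqrt n)$ and $4n$, and we do not know its order. We do not know whether the factor $\log n$ in $\delta$ can be removed. Finally, the mechanism of Theorem~\ref{thm:spare} treats two projects specially, so the spare voter may be unnecessary for neutral mechanisms.

\begin{thebibliography}{99}
\bibitem{AK} Y.~Azrieli and S.~Kim. Pareto efficiency and weighted majority rules. \emph{International Economic Review}, 55, 2014.
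\bibitem{Bei} X.~Bei, F.~Brandt, M.~Greger, J.~Peters, E.~Segal-Halevi, and W.~Suksompong. Individual fairness in budget aggregation. arXiv:2608.01228, 2026.
\bibitem{dB} M.~de Berg, R.~Freeman, U.~Schmidt-Kraepelin, and M.~Utke. Truthful budget aggregation: Beyond moving-phantom mechanisms. arXiv:2405.20303, 2024.
\bibitem{BGSS} F.~Brandt, M.~Greger, E.~Segal-Halevi, and W.~Suksompong. Optimal budget aggregation with star-shaped preference domains. arXiv:2402.15904, 2024.
\bibitem{CCP} I.~Caragiannis, G.~Christodoulou, and N.~Protopapas. Truthful aggregation of budget proposals with proportionality guarantees. arXiv:2203.09971, 2022.
\bibitem{Cem} J.~Cembrano, R.~Freeman, U.~Schmidt-Kraepelin, and M.~Utke. Social welfare in budget aggregation. arXiv:2602.23027, 2026.
\bibitem{FPPV} R.~Freeman, D.~M. Pennock, D.~Peters, and J.~Wortman Vaughan. Truthful aggregation of budget proposals. \emph{Journal of Economic Theory}, 193, 2021.
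\bibitem{FS} R.~Freeman and U.~Schmidt-Kraepelin. Project-fair and truthful mechanisms for budget aggregation. In \emph{AAAI}, 2024.
\bibitem{Gale} D.~Gale. Equilibrium in a discrete exchange economy with money. \emph{International Journal of Game Theory}, 13, 1984.
\bibitem{Gib} A.~Gibbard. Manipulation of voting schemes: A general result. \emph{Econometrica}, 41, 1973.
\bibitem{Goel} A.~Goel, A.~K. Krishnaswamy, S.~Sakshuwong, and T.~Aitamurto. Knapsack voting for participatory budgeting. \emph{ACM Transactions on Economics and Computation}, 7, 2019.
\bibitem{GS} T.~Gvozdeva and A.~Slinko. Weighted and roughly weighted simple games. arXiv:0912.5364, 2009.
\bibitem{Ise} H.~Isermann. Proper efficiency and the linear vector maximum problem. \emph{Operations Research}, 22, 1974.
\bibitem{LL} G.~Laffond and J.~Lain\'e. Condorcet choice and the Ostrogorski paradox. \emph{Social Choice and Welfare}, 32, 2009.
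\bibitem{LNP} T.~Lindner, K.~Nehring, and C.~Puppe. Allocating public goods via the midpoint rule. Manuscript, 2008.
\bibitem{Mou} H.~Moulin. On strategy-proofness and single peakedness. \emph{Public Choice}, 35, 1980.
\bibitem{Small} The power of small coalitions in efficient and strategyproof social choice. Preprint, arXiv:2612.47219.
\bibitem{Rob} K.~Roberts. The characterization of implementable choice rules. In \emph{Aggregation and Revelation of Preferences}. North-Holland, 1979.
\bibitem{Sat} M.~A. Satterthwaite. Strategy-proofness and Arrow's conditions. \emph{Journal of Economic Theory}, 10, 1975.
\bibitem{TZ92} A.~Taylor and W.~Zwicker. A characterization of weighted voting. \emph{Proceedings of the American Mathematical Society}, 115, 1992.
\bibitem{TZ95} A.~Taylor and W.~Zwicker. Simple games and magic squares. \emph{Journal of Combinatorial Theory, Series A}, 71, 1995.
\bibitem{Zhou} L.~Zhou. Impossibility of strategy-proof mechanisms in economies with pure public goods. \emph{Review of Economic Studies}, 58, 1991.
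\end{thebibliography}

\end{document}
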